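\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RE}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\SSN}{\mathbb S^{N-1}}
\newcommand{\pa}{\partial}
\newcommand{\ovr}{\overline}
\newcommand{\fhi}{\varphi}
\DeclareMathOperator{\inte}{int}

\title[$K$-dense sets are ellipsoids]{A short proof that \\ $K$-dense sets are ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a convex body $K\subset\RN$, a set $G$ of finite positive volume is called $K$-dense when, for each $r>0$, all the bodies $x+rK$ with $x\in\pa G$ cut the same positive volume from $G$. Magnanini and Marini showed that this forces $G$ and $K$ to be homothetic ellipsoids. We give a short proof of their theorem, with no additional assumptions, that uses neither curvature, nor asymptotic expansions, nor Petty's characterization of ellipsoids. It rests on two integral identities. The first, together with Minkowski's uniqueness theorem, shows that $G$ has a center; the second shows that the midpoints of parallel chords of $G$ lie in a hyperplane.
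\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge2$ and write $V$ for the Lebesgue measure in $\RN$. Given a convex body $K$, that is, a compact convex set with interior points, a measurable set $G$ with $0<V(G)<\infty$ is called {\it $K$-dense} if
\begin{equation}\label{dense}
V(G\cap(x+rK))=c(r)\quad\mbox{for all } x\in\pa G \mbox{ and } r>0,
\end{equation}
where $c(r)$ is positive and independent of $x$, and $\pa G$ is the topological boundary. For a Euclidean ball $K$, this condition arose in the work of Magnanini, Prajapat and Sakaguchi \cite{MPS} on stationary isothermic surfaces.

Amar, Berrone and Gianni \cite{ABG} classified the $K$-dense sets of the plane under smoothness assumptions, which Magnanini and Marini removed in \cite{MM1}. The latter authors then settled the problem in all dimensions \cite{MM2}. The aim of this note is to give a simpler proof of their result.

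\begin{thm}[R. Magnanini, M. Marini]\label{th:main}
Let $K\subset\RN$ be a convex body and let $G$ be a $K$-dense set. Then $K$ is an ellipsoid centered at the origin, and $\inte E\subseteq G\subseteq E$ for some ellipsoid $E$ homothetic to $K$.
\end{thm}

The only earlier proof that we know for $N\ge3$ is the one spread over \cite{MM1} and \cite{MM2}. It has five stages:
\begin{itemize}
\item[(i)] $G$ is a sublevel set of a convex potential, and so is strictly convex and of class $C^{1,1}$;
\item[(ii)] the limit $r\to0^+$ in \eqref{dense} and a theorem of Schneider give $K=-K$, whence $K=G-G$ up to a dilation and $\pa G$ is of class $C^2$;
\item[(iii)] estimates for $V(G\setminus(x+rK))$, as this volume tends to zero, show that $\pa G$ has positive curvature, so that $\pa K$ is of class $C^2$ by a theorem of Krantz and Parks \cite{KP};
\item[(iv)] the leading term of the same volume is computed from the shape operators of $G$ and $K$; its constancy and Minkowski's uniqueness theorem give the central symmetry of $G$;
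\item[(v)] the Gauss curvature of $\pa G$ is then a multiple of the $(N+1)$-th power of the support function, and a theorem of Petty \cite{Pe} concludes.
\end{itemize}

We keep the argument for (i), of which only convexity and $C^1$ regularity are needed, and reproduce it in Lemma \ref{lem:convex}. Lemma \ref{lem:difference} adapts the proof of $K=G-G$ from \cite{MM1} so that the symmetry of $K$ becomes a consequence instead of a hypothesis. The rest is replaced by two identities. Each is exploited by multiplying it by a suitable function, integrating, and permuting the variables.

The first one is the divergence theorem: if $\|\cdot\|$ is the gauge of $K$ and $\nu$ is the outer unit normal of $G$, then, for each $p\ge1$,
\[
\int_{\pa G}\|y-x\|^p\,\langle y-x,\nu(y)\rangle\,dS_y
\quad\mbox{does not depend on } x\in\pa G.
\]
Exchanging $x$ with $y$ and letting $p\to\infty$ shows that the surface area measure of $G$ is even. Thus $G$ has a center and is homothetic to $K$. The idea of reading this symmetry from the farthest pairs of points of $G$ is that of (iv), but no curvature has to be computed.

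The second identity just says that $V(G\cap(x+G))$ takes the same value at the two ends of every chord. If $m(z)$ denotes the height of the midpoint of the vertical chord over $z$, it leads to the equation
\[
m(z)=2\,m(z/2).
\]
Hence $m$ is linear, and $G$ is an ellipsoid.

This second step has close relatives. It expresses the stationarity of the Riesz functional of $G$ under continuous Steiner symmetrization. The plan of deducing from stationarity that midpoints of chords are coplanar is taken from Milman, Shabelman and Yehudayoff \cite{MSY}, who used it for intersection bodies. Zhang and Qiu \cite{ZQ} applied that plan to overlap integrals, with the same convolution of three intervals that appears below. Linearity of midpoints also underlies Burchard's description of the equality cases in the Riesz inequality \cite{Bu}. In our situation no deformation of $G$ is needed, and it is enough to inspect the triples $(z,-z/2,-z/2)$.

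The proof, given in Section 2, uses no result from these papers. Apart from calculus and basic convexity, it relies only on Minkowski's uniqueness theorem.

\section{The proof of Theorem \ref{th:main}}

For a convex body $A$, we write $h_A(u)=\max_{x\in A}\langle x,u\rangle$ for its support function, $\nu_A$ for its outer unit normal, and $dS$ for the surface measure on $\pa A$. Here is the result that we quote; see \cite[Theorem 8.1.1]{Sc}.

\begin{thm}[H. Minkowski]\label{th:mink}
Two convex bodies $A,B\subset\RN$ are translates of each other if
$\int_{\pa A}\fhi(\nu_A)\,dS=\int_{\pa B}\fhi(\nu_B)\,dS$
for every continuous function $\fhi$ on $\SSN$.
\end{thm}

We first reduce the problem to convex bodies, following \cite{MM1}.

\begin{lem}\label{lem:convex}
If $G$ is $K$-dense, then $0\in\inte K$, and $\ovr G$ is a convex body with $C^1$ boundary whose interior is contained in $G$.
\end{lem}

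\begin{proof}
Since $V(G)<\infty$, we have $V(G\cap(x+K))\to0$ as $|x|\to\infty$; as $c(1)>0$, the set $\pa G$ is bounded. The exterior of a large ball is connected, has infinite volume and misses $\pa G$, so it misses $G$. Thus $G$ is bounded, and $\ovr G$ lies in the convex hull of $\pa G$.

If $0\notin\inte K$, then $\langle\cdot,u\rangle\ge0$ on $K$ for some unit vector $u$. At a point $x\in\pa G$ maximizing $\langle\cdot,u\rangle$ on $\ovr G$, the set $G\cap(x+K)$ would lie in a hyperplane, contrary to $c(1)>0$. So $0\in\inte K$, and the gauge $\|z\|=\min\{r\ge0:z\in rK\}$ is convex, Lipschitz and positive away from $0$; it is not yet known to be even. By the layer-cake formula, for $p\ge1$ and $x\in\pa G$,
\begin{equation}\label{moments}
\int_G\|y-x\|^p\,dy=\int_0^\infty p\,r^{p-1}\,[V(G)-c(r)]\,dr=:\gamma_p>0 .
\end{equation}

The function $f(x)=\int_G\|y-x\|\,dy$ is convex and tends to $+\infty$ at infinity. The gauge is differentiable almost everywhere, so dominated convergence shows that $f$ is differentiable everywhere; being convex, it is of class $C^1$. The compact convex set $C=\{f\le\gamma_1\}$ contains $\pa G$, and therefore $\ovr G$. Since $V(\pa C)=0$, there is a density point $x$ of $G$ in $\inte C$. Choose $v\ne0$ with $x\pm v\in C$. Then
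\begin{multline*}
f(x+v)+f(x-v)-2f(x)\\
=\int_G\big(\|y-x-v\|+\|y-x+v\|-2\|y-x\|\big)\,dy>0,
\end{multline*}
because the integrand is continuous, non-negative, and positive at $y=x$. Hence $f(x)<\gamma_1$. By convexity $\nabla f\ne0$ on $\{f=\gamma_1\}$, so this level set equals $\pa C$ and is of class $C^1$. Finally, the connected set $\inte C=\{f<\gamma_1\}$ meets $G$ and misses $\pa G$. Thus $\inte C\subseteq G\subseteq C$.
\end{proof}

Replacing $G$ by $\ovr G$ changes neither its boundary nor the volumes in \eqref{dense}. So from now on $G$ is a convex body with $C^1$ boundary, and $\nu=\nu_G$. For $x\in\pa G$, the number $\max_{y\in G}\|y-x\|$ is the least $r$ with $c(r)=V(G)$, and so does not depend on $x$. We dilate $K$ so that
\begin{equation}\label{normal}
\max_{y\in G}\|y-x\|=1\quad\mbox{for all } x\in\pa G.
\end{equation}

\begin{lem}\label{lem:difference}
We have $K=G-G$; in particular, $\|\cdot\|$ is even. Moreover, if $x,y\in G$ and $\|y-x\|=1$, then $x,y\in\pa G$ and
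\begin{equation}\label{opposite}
\nu(y)=-\nu(x),\qquad \langle y-x,\nu(y)\rangle=h_K(\nu(y))>0.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{normal}, $G-x\subseteq K$ for all $x\in\pa G$, and so $G-G\subseteq K$ by convexity. Let $x,y\in G$ with $\|y-x\|=1$, and let $u$ be any outer unit normal to $K$ at $y-x$. Then
\[
h_K(u)=\langle y,u\rangle+\langle x,-u\rangle\le h_G(u)+h_G(-u)=h_{G-G}(u)\le h_K(u).
\]
Equality holds throughout. Hence $x,y\in\pa G$ and $u=\nu(y)=-\nu(x)$, which gives \eqref{opposite}; also, $h_K=h_{G-G}$ at $-\nu(x)$. By \eqref{normal}, every $x\in\pa G$ belongs to such a pair. Since $-\nu$ maps $\pa G$ onto $\SSN$, we get $K=G-G$.
\end{proof}

We now come to the first identity.

\begin{pro}\label{pro:even}
For every odd continuous function $\fhi$ on $\SSN$,
\[
\int_{\pa G}\fhi(\nu)\,dS=0.
\]
\end{pro}

\begin{proof}
Let $x\in\pa G$ and $p\ge1$. The field $y\mapsto\|y-x\|^p\,(y-x)$ is Lipschitz on $G$ and, by homogeneity, has divergence $(N+p)\|y-x\|^p$ almost everywhere. So \eqref{moments} gives
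\[
(N+p)\,\gamma_p=\int_{\pa G}\|y-x\|^p\,\langle y-x,\nu(y)\rangle\,dS_y .
\]
Multiply by $\psi(\nu(x))$, where $\psi$ is any continuous function on $\SSN$, integrate in $x$, and add the same equation with $x$ and $y$ exchanged. Since the gauge is even,
\begin{equation}\label{first}
2(N+p)\,\gamma_p\int_{\pa G}\psi(\nu)\,dS=\int_{\pa G}\int_{\pa G}\|y-x\|^p\,H_\psi(x,y)\,dS_x\,dS_y,
\end{equation}
where $H_\psi$ is the continuous function
\[
H_\psi(x,y)=\psi(\nu(x))\,\langle y-x,\nu(y)\rangle+\psi(\nu(y))\,\langle x-y,\nu(x)\rangle .
\]
Let $\mu_p$ be the probability measure on $\pa G\times\pa G$ proportional to $\|y-x\|^p\,dS_x\,dS_y$. Dividing \eqref{first} for $\psi=\fhi$ by \eqref{first} for $\psi=1$, we find
\begin{equation}\label{ratio}
\frac{\int_{\pa G}\fhi(\nu)\,dS}{\int_{\pa G}dS}=\frac{\int H_\fhi\,d\mu_p}{\int H_1\,d\mu_p}\quad\mbox{for every } p\ge1.
\end{equation}

As $p\to\infty$, the measures $\mu_p$ concentrate on the non-empty compact set $\Sigma$ where $\|y-x\|$ attains its maximum $1$. Indeed, for $0<t<s<1$, the set $\{\|y-x\|>s\}$ is non-empty and open in $\pa G\times\pa G$, so it has positive measure, and hence $\mu_p(\{\|y-x\|\le t\})=O((t/s)^p)$. On $\Sigma$, by \eqref{opposite},
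\[
H_\psi(x,y)=[\psi(-u)+\psi(u)]\,h_K(u)\quad\mbox{with } u=\nu(y),
\]
so $H_\fhi=0$ and $H_1>0$ there. Therefore the right-hand side of \eqref{ratio} tends to $0$.
\end{proof}

\begin{cor}\label{cor:symmetric}
After a translation of $G$, we have $G=-G$ and $K=2G$. Consequently, $V(G\cap(x+G))=c(1/2)$ for all $x\in\pa G$.
\end{cor}

\begin{proof}
Given a continuous $\fhi$, apply Proposition \ref{pro:even} to $\fhi(u)-\fhi(-u)$. This shows that $G$ and $-G$ satisfy the hypothesis of Theorem \ref{th:mink}, so $G$ has a center of symmetry. Moving it to the origin preserves \eqref{dense} and gives $K=G-G=2G$.
\end{proof}

To use this information, we slice $G=-G$ into chords parallel to a unit vector $e$. Write points as $(z,s)=z+se$ with $z\in e^\perp$, and let $P$ be the relative interior of the projection of $G$ on $e^\perp$. The chord over $z\in P$ is
\[
\{(z,s):|s-m(z)|\le\ell(z)\}.
\]
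Here $m$ is odd, and $\ell$ is even and positive. The functions $\ell\pm m$ are bounded and concave, hence continuous, on $P$. If $\pa G$ is of class $C^1$, their graphs have a unique supporting hyperplane at each point, so $m$ is differentiable.

\begin{lem}\label{lem:midpoints}
Let $G=-G$ be a convex body with $C^1$ boundary such that $g(x)=V(G\cap(x+G))$ is constant on $\pa G$. Then, for every $e$, the function $m$ is linear.
\end{lem}

\begin{proof}
Consider the set of triples
\[
\Omega=\{(z_1,z_2,z_3)\in P^3:z_1+z_2+z_3=0\}
\]
with the measure $dz_1\,dz_2$, which is invariant under permutations of $z_1,z_2,z_3$. Write $m_i=m(z_i)$ and $\ell_i=\ell(z_i)$, and let $\chi_i$ be the characteristic function of $[-\ell_i,\ell_i]$. The convolution
\[
T(t)=(\chi_2*\chi_3)(t)=\min\{2\ell_2,\,2\ell_3,\,(\ell_2+\ell_3-|t|)_+\}
\]
is a non-increasing function of $|t|$. Define on $\Omega$ the bounded continuous functions
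\[
M=m_1+m_2+m_3,\qquad D=T(M+\ell_1)-T(M-\ell_1).
\]
The monotonicity of $T$ gives $MD\le0$. Moreover, $D=(\chi_1*\chi_2*\chi_3)'(M)$, so $D$ is symmetric in $z_1,z_2,z_3$.

Since $G=-G$, the number $g(x)$ is the volume of $\{y\in G:-x-y\in G\}$. For $x=(z_1,s)$, slicing this set into chords gives
\[
g(z_1,s)=\int T(s+m_2+m_3)\,dz_2,
\]
where the integral is over those $z_2$ with $(z_1,z_2,-z_1-z_2)\in\Omega$. Both ends of the chord over $z_1\in P$ lie on $\pa G$, and therefore
\[
0=g(z_1,m_1+\ell_1)-g(z_1,m_1-\ell_1)=\int D\,dz_2 .
\]
Multiplying by $m_1$ and integrating in $z_1$, we get $\int_\Omega m_1D=0$. By symmetry the same holds with $m_2$ or $m_3$ in place of $m_1$, so $\int_\Omega MD=0$. As $MD$ is continuous and non-positive, and $\Omega$ is open in the space $\{z_1+z_2+z_3=0\}$, it follows that
\begin{equation}\label{second}
MD=0\quad\mbox{everywhere on } \Omega.
\end{equation}

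Now let $z\in P$ and take the triple $(z,-z/2,-z/2)$, for which
\[
M=m(z)-2m(z/2),\qquad T(t)=(2\ell(z/2)-|t|)_+ .
\]
The two points $\frac12\,(z,m(z)\pm\ell(z))$ are interior to $G$, because the origin is. This means that $|M\pm\ell(z)|<2\ell(z/2)$. Hence
\[
D=|M-\ell(z)|-|M+\ell(z)|,
\]
which vanishes only if $M=0$. So \eqref{second} forces $M=0$, that is, $m(z)=2m(z/2)$. Iterating, and using $m(0)=0$, we conclude that
\[
m(z)=\lim_{k\to\infty}2^k\,m(2^{-k}z)=\langle\nabla m(0),z\rangle . \qedhere
\]
\end{proof}

What remains is the classical midpoint characterization of ellipsoids, due to Bertrand and Brunn. We include its proof by normalization of the inertia matrix, a standard device that is also used in \cite{ZQ}.

\begin{thm}\label{th:ellipsoid}
Under the assumptions of Lemma \ref{lem:midpoints}, $G$ is an ellipsoid centered at the origin.
\end{thm}

\begin{proof}
The assumptions are invariant under invertible linear maps. Replacing $G$ by $A^{-1/2}G$, where $A=\int_G x\,x^{T}\,dx$, we may suppose that
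\[
\int_G\langle x,a\rangle\,\langle x,b\rangle\,dx=0\quad\mbox{whenever } \langle a,b\rangle=0.
\]
Fix a unit vector $e$. By Lemma \ref{lem:midpoints}, $m(z)=\langle z,v\rangle$ for some $v\in e^\perp$, and so
\[
0=\int_G\langle x,v\rangle\,\langle x,e\rangle\,dx=2\int_P\ell(z)\,m(z)^2\,dz .
\]
Thus $m=0$, which says that $G$ is symmetric with respect to $e^\perp$. Since $e$ is arbitrary, $G$ is a ball centered at the origin.
\end{proof}

Lemma \ref{lem:convex}, Corollary \ref{cor:symmetric} and Theorem \ref{th:ellipsoid} together prove Theorem \ref{th:main}.

\begin{thebibliography}{MM2}

\bibitem[ABG]{ABG} M. Amar, L.R. Berrone and R. Gianni, {\it A non local quantitative characterization of ellipses leading to a solvable differential relation}, J. Inequal. Pure Appl. Math. 9 (2008), Article 94.

\bibitem[Bu]{Bu} A. Burchard, {\it Cases of equality in the Riesz rearrangement inequality}, Ann. of Math. 143 (1996), 499--527.

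\bibitem[KP]{KP} S.G. Krantz and H.R. Parks, {\it On the vector sum of two convex sets in space}, Canad. J. Math. 43 (1991), 347--355.

\bibitem[MM1]{MM1} R. Magnanini and M. Marini, {\it Characterization of ellipses as uniformly dense sets with respect to a family of convex bodies}, Ann. Mat. Pura Appl. 193 (2014), 1383--1395; arXiv:1206.4238.

\bibitem[MM2]{MM2} R. Magnanini and M. Marini, {\it Characterization of ellipsoids as $K$-dense sets}, Proc. Roy. Soc. Edinburgh Sect. A 146 (2016), 213--223; arXiv:1308.0817.

\bibitem[MPS]{MPS} R. Magnanini, J. Prajapat and S. Sakaguchi, {\it Stationary isothermic surfaces and uniformly dense domains}, Trans. Amer. Math. Soc. 358 (2006), 4821--4841.

\bibitem[MSY]{MSY} E. Milman, S. Shabelman and A. Yehudayoff, {\it Fixed and periodic points of the intersection body operator}, arXiv:2408.08171.

\bibitem[Pe]{Pe} C.M. Petty, {\it Affine isoperimetric problems}, Ann. New York Acad. Sci. 440 (1985), 113--127.

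\bibitem[Sc]{Sc} R. Schneider, {\it Convex Bodies: The Brunn--Minkowski Theory}, second expanded edition, Cambridge University Press, Cambridge, 2014.

\bibitem[ZQ]{ZQ} X. Zhang and D. Qiu, {\it Stationarity equations for fractional affine area measures: ellipsoid rigidity and polytopal solutions}, arXiv:2610.21024.

\end{thebibliography}

\end{document}
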